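# The Main Gap for second-order characterizability without cardinal arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every regular $\kappa>2^{\aleph_0}$ we determine, in ZFC, the countable complete theories all of whose models of size $\kappa$ are $L^2_{\kappa\omega}$-characterizable. We also solve this problem for every regular uncountable $\kappa$ with $2^{<\kappa}<2^\kappa$. At every regular uncountable $\kappa$, if the models of size $\kappa$ of one unclassifiable or deep theory are characterizable, then all structures of size $\kappa$ are.

## 1. Results

Throughout, $\kappa=\aleph_\alpha$ is regular and uncountable, $\mathfrak c=2^{\aleph_0}$, vocabularies are countable, and $T$ is a complete first-order theory with infinite models. The number of its models of size $\kappa$ up to isomorphism is $I(T,\kappa)$. *Classifiable* means superstable without DOP or OTOP.

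The logic $L^2_{\kappa\omega}$ is full second-order logic with conjunctions of length $<\kappa$, formulas having finitely many free variables. A structure is *characterizable* if it is, up to isomorphism, the only model of a sentence of this logic. A cardinal is characterizable if the pure set of that size is. This holds for $\kappa$ whenever $\kappa$ is a successor. Write $\mathrm{Char}(T,\kappa)$ if all models of $T$ of size $\kappa$ are characterizable.

**Previous work.** The best result I know of is due to Hyttinen, Kangas and Väänänen [HKV, Theorem 3.3]. The 2025 survey [V] states it in two halves.

1. If $2^\lambda<2^\kappa$ for all $\lambda<\kappa$, then $\mathrm{Char}(T,\kappa)$ implies that $T$ is classifiable and shallow.
2. If $\beth_{\omega_1}(|\alpha|+\omega)\le\kappa$ and $T$ is classifiable and shallow, then $\mathrm{Char}(T,\kappa)$ holds.

By König's theorem, the hypothesis of the first half is equivalent to $2^{<\kappa}<2^\kappa$. Its proof counts sentences, and gives nothing when $2^{<\kappa}=2^\kappa$.

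**New results.** Call $\kappa$ *degenerate* if every structure of size $\kappa$ is characterizable. Call $T$ *$\kappa$-tame* if it is classifiable and shallow and, for every $M\models T$ of size $\kappa$ and every countable $A\subseteq M$, the group $\mathrm{Aut}(M/A)$ has fewer than $\kappa$ orbits on finite tuples.

**Theorem A (ZFC).**

1. If $T$ is unclassifiable or deep, then $\mathrm{Char}(T,\kappa)$ holds iff $\kappa$ is degenerate.
2. If $T$ is $\kappa$-tame, then $\mathrm{Char}(T,\kappa)$ holds iff $\kappa$ is characterizable.
3. If $\kappa>\mathfrak c$ and $T$ is not $\kappa$-tame, then $\mathrm{Char}(T,\kappa)$ holds iff $\kappa$ is degenerate.

Thus, if $\kappa>\mathfrak c$ and some but not all structures of size $\kappa$ are characterizable, $\mathrm{Char}(T,\kappa)$ is equivalent to $\kappa$-tameness. The next two theorems give the exact result when just one of the two hypotheses of [HKV] is kept.

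**Theorem B.** If $2^{<\kappa}<2^\kappa$ and $\kappa$ is characterizable, then
$$\mathrm{Char}(T,\kappa)\iff T\text{ is $\kappa$-tame}\iff I(T,\kappa)<2^\kappa .$$

Under GCH this covers every successor cardinal, starting with $\aleph_1$. The possible functions $I(T,\cdot)$ are listed in [HHL].

**Theorem C.** Suppose $\beth_{\omega_1}(|\alpha|+\omega)\le\kappa$. The equivalence
$$\mathrm{Char}(T,\kappa)\iff T\text{ is classifiable and shallow}$$
holds for all $T$ iff $\kappa$ is not degenerate. At $\kappa=\aleph_{\omega_1+2}$, both degeneracy and non-degeneracy are consistent, relative to ZFC, with this hypothesis together with $2^{<\kappa}=2^\kappa$.

One case is left open: classifiable shallow theories that are not $\kappa$-tame, when both $\kappa\le\mathfrak c$ and $2^{<\kappa}=2^\kappa$.

The main new step replaces counting by decoding. We recover an arbitrary subset of $\kappa$ from the isomorphism types of fewer than $\kappa$ models of $T$.

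## 2. Definability

Let $\mathcal H=(H(\kappa^+),\in)$. A subclass or element of $\mathcal H$ is *definable* if an $L_{\kappa\omega}$-formula defines it over $\mathcal H$ without parameters. The cardinal $\kappa$ is definable, and by $\in$-induction so is every element of $H(\kappa)$. If $\mu<\kappa$ and each $D_\xi$ $(\xi<\mu)$ is definable, then so is $\{(\xi,x):x\in D_\xi\}$. Let $[M]$ be the class of copies of $M$ in $\mathcal H$.

**Lemma 1.** A structure $M$ of size $\kappa$ is characterizable iff $\kappa$ is characterizable and $[M]$ is definable.

*Proof.* All relations on a structure in $\mathcal H$ belong to $\mathcal H$. So a sentence characterizing $M$ translates into a definition of $[M]$. Using a pairing function and a copy of $\omega$, we can code the vocabulary into one relation and quantify it out. This characterizes $\kappa$.

Conversely, on a set of size $\kappa$ represent the elements of $\mathcal H$ by pointed well-founded extensional relations. Equality and membership are second-order expressible, so $L_{\kappa\omega}$-formulas over $\mathcal H$ translate into $L^2_{\kappa\omega}$. We can therefore say: "the universe has size $\kappa$, and the structure is isomorphic to a member of $[M]$". ∎

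Let $(*)$ be the statement that every subset of $\kappa$ is definable. By Lemma 1, $\mathrm{Char}(T,\kappa)$ and $(*)$ together imply that $\kappa$ is degenerate. Also, there are only $2^{<\kappa}$ sentences, so
$$\mathrm{Char}(T,\kappa)\ \Longrightarrow\ I(T,\kappa)\le 2^{<\kappa}.\tag{1}$$

Let $S^\kappa_\omega$ be the set of ordinals below $\kappa$ of cofinality $\omega$. For $S\subseteq\kappa$, let $[S]$ be its class modulo nonstationary sets.

**Lemma 2.** Suppose $\mu<\kappa\le2^\mu$. Each of the following implies $(*)$.

(a) Every $Y\subseteq{}^\mu2$ of size $\kappa$ is definable.

(b) $[S]$ is definable for every stationary $S\subseteq S^\kappa_\omega$.

*Proof.* (a) Fix distinct $r_i\in{}^\mu2$ for $i<\kappa$. A set $X\subseteq\kappa$ can be recovered from $\{(r_i,r_j,\chi_X(i)):i<j<\kappa\}$, which can be coded as a subset of ${}^\mu2$.

(b) We deduce (a). Let $Y=\{r_i:i<\kappa\}$. Partition $S^\kappa_\omega$ into stationary sets $S_i$ $(i<\kappa)$, and put $S^\xi=\bigcup\{S_i:r_i(\xi)=1\}$. Each $[S^\xi]$ is definable. The club filter is $\kappa$-complete, so $r\in Y$ iff there is a sequence of sets $U^\xi\in[S^\xi]$ $(\xi<\mu)$ for which
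$$\{\delta\in S^\kappa_\omega:\forall\xi<\mu\ (\delta\in U^\xi\leftrightarrow r(\xi)=1)\}$$
is stationary. ∎

If $T$ is unclassifiable or deep, then $I(T,\kappa)=2^\kappa$ by Shelah's theorem ([Sh]; see [HHL, Theorems 2.1 and 2.5]). For such $T$, $\mathrm{Char}(T,\kappa)$ and (1) give $2^{<\kappa}=2^\kappa$, so a cardinal $\mu$ as in Lemma 2 exists. Hence Theorem A(1) follows from the next proposition.

**Proposition 3.** Let $T$ be unclassifiable or deep, and let $S\subseteq S^\kappa_\omega$ be stationary. There is $M_S\models T$ of size $\kappa$ such that, if $[M_S]$ is definable, so is $[S]$.

We prove it in Sections 3 and 5. We write $\downarrow$ for independence and $\perp$ for orthogonality. We use the basic forking calculus freely, including the following rule.

**(O)** If $q$ is stationary over $B\supseteq A$, $q\perp A$ and $B\downarrow_AD$, then $q\perp AD$.

## 3. Unclassifiable theories

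### Templates

We use two facts on Ehrenfeucht–Mostowski templates ([Sh, VII §§3, 5]; see also [Sh2, §1]). All our templates have countable Skolemized vocabularies and skeletons consisting of finite tuples.

**(E1)** Suppose $T$ is unsuperstable. There are formulas $\varphi_n$ and a template producing models of $T$ from trees $I\subseteq\Lambda^{\le\omega}$, for $\Lambda$ any linear order, with the following property. For $\eta$ of length $\omega$ and $\rho$ of length $n$, $\varphi_n(x_\eta,x_\rho)$ holds iff $\eta{\restriction}n=\rho$. Here trees carry their levels, meets, tree order and lexicographic order.

**(E2)** (Morley.) Let $\lambda=\beth_{\mathfrak c^+}$, and let $(x_i)_{i<\lambda}$ be distinct tuples of equal length in a structure with a countable Skolemized vocabulary. There is a template for linear orders in which every finite increasing tuple from the skeleton has the type of some increasing tuple from $(x_i)$.

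The next lemma adapts Shelah's construction in [Sh, X §2]. We include a proof because we need the template to be countable.

**Lemma 4.** Let $T$ be superstable with DOP or OTOP. There is a relation $\lhd$ on tuples in models of $T$, uniformly definable over $\mathcal H$ and preserved by elementary embeddings, and there is a template, with the following property. If every element of the linear order $J$ has uncountably many elements above it, then in $EM(J)\models T$ we have $x_s\lhd x_t$ iff $s<t$.

*Proof.* For OTOP, let $x\lhd y$ say that the witnessing type over $xy$ is realized, and apply (E2).

Suppose $T$ has DOP. There are a-models $M_1\downarrow_{M_0}M_2$, an a-prime model $M_3$ over $M_1M_2$, and a nonalgebraic $q\in S(M_3)$ orthogonal to $M_1$ and to $M_2$. Choose a finite $c\in M_3$ over which $q$ is based and stationary. Choose finite $a\in M_1$, $b\in M_2$ and $e\in M_0$ with
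$$\mathrm{stp}(c/ab)\vdash\mathrm{tp}(c/M_1M_2),\qquad ab\downarrow_eM_0 .$$
Enlarging the tuples, assume $e\subseteq a,b\subseteq c$. Then $a\downarrow_eM_2$ and $b\downarrow_eM_1$. We claim that for finite $d$,
$$d\downarrow_ab\ \Longrightarrow\ d\downarrow_ac\ \text{ and }\ q\perp ad,\tag{2}$$
and likewise with $a$ and $b$ exchanged.

Indeed, realize $\mathrm{stp}(d/a)$ by $d'\in M_1$. Then $\mathrm{stp}(d'/ab)=\mathrm{stp}(d/ab)$. Every realization of $\mathrm{stp}(c/ab)$ is independent from $d'$ over $ab$, so the same is true for $d$. Transitivity and (O) give (2).

For $c'\equiv c$, let $q_{c'}$ be the corresponding conjugate of $q{\restriction}c$. Let $x_i=a_ib_i$ $(i<\lambda)$ be a Morley sequence in $\mathrm{stp}(ab/e)$. An *$(i,j)$-tuple* is a tuple $c'\equiv c$ whose $a$-part is $a_i$ and whose $b$-part is $b_j$.

If $c'$ is an $(i,j)$-tuple, $c''$ is a $(k,l)$-tuple and $(i,j)\ne(k,l)$, then $q_{c'}\perp c''$. To see this, assume by symmetry that $j\ne l$. From $a_ib_j\downarrow_{a_k}b_l$ and (2) we get $a_ib_j\downarrow_{a_k}c''$. Hence $c''\downarrow_{a_i}b_j$, and (2) applies again.

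Build a set $X$ from the following generators, each chosen independent from the earlier ones over its base:

- all $a_i$ and $b_i$, with base $e$;
- a $(k,l)$-tuple $c_{kl}$ for each $k<l$, with base $a_kb_l$;
- realizations $d_{klm}$ $(m<\lambda)$ of $q_{c_{kl}}$, with base $c_{kl}$.

Let $N$ be a-prime over $X$. It contains no uncountable indiscernible set over $X$ [Sh, IV §4].

Let $c'\in N$ be an $(i,j)$-tuple with $i\ge j$. Choose a finite set $X_0$ of generators, closed under bases, with $c'\downarrow_{X_0}X$. Every other generator is independent, over its base, from $X_0c'$ and the earlier generators. Its strong type over that base is orthogonal to $q_{c'}$. So a Morley sequence in $q_{c'}$ over $X_0c'$ remains one over $Xc'$. A Morley sequence over $c'$ becomes one over $X_0c'$ after finitely many deletions. Hence all such sequences in $N$ are countable. Taking a maximal one, we obtain a countable $G(c')\supseteq c'$ in $N$ such that $N$ omits $q_{c'}|G(c')$.

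Expand $N$ by Skolem functions, by the maps $(x_k,x_l)\mapsto c_{kl}$ and $(x_k,x_l,x_m)\mapsto d_{klm}$, and by countably many functions enumerating $G(c')$. Apply (E2). Define $a'b'\lhd a''b''$ to mean that the model contains some $c'\equiv c$ with parts $a',b''$ and an uncountable Morley sequence in $q_{c'}$.

If $s<t$, the named functions provide such witnesses for $x_s\lhd x_t$. If $s\ge t$, then for every candidate $c'$ the type $q_{c'}|G(c')$ is omitted, because a realization would transfer to $N$. An uncountable Morley sequence would contain a realization, so $x_s\lhd x_t$ fails. ∎

### Proof of Proposition 3 for unclassifiable $T$

We use Shelah's ladder construction [Sh, VIII §2]. The invariant is modelled on the notion of capturing of Ishiu and Moore [IM].

Let $\Lambda=\{\pm\xi:\xi<\kappa\}$ with its natural order. For $\delta\in S$ fix a strictly increasing $\omega$-sequence $\eta_\delta$ of ordinals cofinal in $\delta$. Put
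$$J=\{\rho^\frown\bar0,\ \rho^\frown\eta_\delta:\rho\in\Lambda^{<\omega},\ \delta\in S\},\qquad I=\Lambda^{<\omega}\cup J .$$
If $T$ is unsuperstable, let $M_S=EM(I)$ as in (E1), and let $R_n=\varphi_n$. Otherwise order $J$ lexicographically, let $M_S=EM(J)$ as in Lemma 4, and let every $R_n$ be $\lhd$. In both cases we take the reduct to the vocabulary of $T$.

The truth value of $R_n(t(x_{\bar\nu}),t'(x_{\bar\rho}))$ depends only on $n$, the terms $t,t'$, and the quantifier-free type of $\bar\nu\bar\rho$ in $I$. In the first case this is indiscernibility. In the second, every nonempty open interval of $J$ contains a copy of $J$. So every finite order-preserving map of $J$, and likewise its inverse, extends to a self-embedding of $J$. The induced elementary embeddings preserve $\lhd$.

Consider a copy of $M_S$ with universe $\kappa$. The *trace* of a tuple $c$ on $\delta$ is
$$\{(n,b):b\in\delta^{<\omega},\ R_n(c,b)\}.$$
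Call $E\subseteq\kappa$ *captured* if there are sets $D_\xi$ $(\xi<\kappa)$ such that, for all $\delta\in E$ outside a nonstationary set, every trace on $\delta$ equals $D_\xi\cap(\omega\times\delta^{<\omega})$ for some $\xi<\delta$. This is expressible over $\mathcal H$. It does not depend on the copy, since a permutation of $\kappa$ maps club many $\delta$ onto themselves. It therefore suffices to prove:
$$E\text{ is captured}\iff E\cap S\text{ is nonstationary}.$$

Let $I_\delta$ be the set of nodes $\nu$ with $\sup_n|\nu(n)|<\delta$, where $|\pm\xi|=\xi$. These sets have size $<\kappa$ and form a continuous chain. Restrict attention to a club of limit ordinals $\delta$ for which the skeleton elements indexed in $I_\delta$ generate exactly $\delta$.

($\Leftarrow$) Let $\delta\notin S$. Every node $\nu\notin I_\delta$ has a first entry of absolute value $\ge\delta$. Record the sign of that entry, and the segment $\nu^*\in I_\delta$ preceding it. For $\nu\in I_\delta$, record the sign $0$ and put $\nu^*=\nu$. The *datum* of $c=t(x_{\bar\nu})$ at $\delta$ consists of $t$, the quantifier-free type of $\bar\nu$, the tuple $\bar\nu^*$, and the signs.

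For each $\bar\rho\in I_\delta$, the datum determines the quantifier-free type of $\bar\nu\bar\rho$. So two traces with the same datum, on $\delta\le\delta'$ outside $S$, agree on $\delta$. Enumerate the possible data in order type $\kappa$, and let $D_\xi$ be the union of the traces with the $\xi$-th datum. For club many $\delta$, every datum with $\bar\nu^*\in I_\delta$ has index below $\delta$. So $\kappa\setminus S$ is captured.

($\Rightarrow$) Suppose $E$ is captured and $E\cap S$ is stationary. By Fodor's lemma there are $\delta<\delta'$ in $E\cap S$ for which $x_{\eta_\delta}$ and $x_{\eta_{\delta'}}$ use the same $D_\xi$. They then have the same trace on $\delta$. Choose $n$ with $\rho=\eta_\delta{\restriction}n\ne\eta_{\delta'}{\restriction}n$.

In the tree case, $x_\rho$ distinguishes the two traces. In the order case, $\eta_\delta$ lies between $\rho^\frown\bar0$ and $\rho^\frown(\eta_\delta(n)+1)^\frown\bar0$, while $\eta_{\delta'}$ does not. Both endpoints lie in $I_\delta$, so again the traces differ. This is a contradiction. ∎

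## 4. Tools for classifiable theories

In Sections 4–6, $T$ is classifiable, and all submodels are elementary. We write $A\subseteq_{na}M$ if every formula over $A$ with a solution in $M\setminus A$ has, for each finite $F\subseteq A$, a solution in $A\setminus\mathrm{acl}(F)$. This relation persists when $M$ is replaced by a submodel containing $A$.

A *normal tree* here is a tree $(A_\eta)_{\eta\in I}$ of countable models, of height at most $\omega$, satisfying the following conditions, where $\eta^-$ is the predecessor of $\eta$:

- the children of each node are independent over it;
- each *step* $\mathrm{tp}(A_\eta/A_{\eta^-})$ has weight one;
- this step is orthogonal to $A_{\eta^{--}}$ when that node exists.

Such a tree is independent. For non-root $\rho$, the set $B_\rho=\bigcup_{\eta\ge\rho}A_\eta$ is dominated by $A_\rho$ over $A_{\rho^-}$. We write $A_I=\bigcup_{\eta\in I}A_\eta$. A *decomposition* in $M$ is a normal tree of na-submodels of $M$.

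We use the following standard results.

**(F1)** ([Sh, XI–XII], [HHL, §§2–3].) Over every independent tree of models there is a constructible, hence prime, model, unique up to isomorphism over the tree. We write $K=\bigoplus_AN_i$ when the models $N_i$ are independent over $A$ and $K$ is prime over their union. By NDOP, each regular type over $K$ is then nonorthogonal to some $N_i$. Prime models over trees can be formed in stages. In particular, $\oplus$ is associative, and
$$(N\oplus_AC)\oplus_CR=N\oplus_AR\qquad(A\subseteq C\subseteq R).$$
A set atomic over $N\cup B$, where $N$ is a model, is dominated by $B$ over $N$.

**(F2)** ([SB], [HHL, 2.3–2.5].) Every model is prime over each maximal decomposition in it. The theory is deep iff some decomposition has an infinite branch. If it is shallow, the ranks of the decomposition trees have a countable bound.

**(F3)** ([SB], [P, Chapter 8].)

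(a) A proper extension of a model $A$ realizes a regular type over $A$.

(b) Every model has a countable na-submodel. If $A\subseteq_{na}K$ and $B\subseteq K$, some $N\subseteq_{na}K$ contains $AB$ and is dominated by $B$ over $A$.

(c) (Three-model lemma.) Let $A\subseteq K'\subseteq K$ be models with $A\subseteq_{na}K$. Suppose $K$ realizes a regular $q\in S(K')$ with $q\not\perp A$. Then some $c\in K$ has $c\downarrow_AK'$, with $\mathrm{tp}(c/A)$ regular and nonorthogonal to $q$.

**(F4)** ([Sh, X §§4, 7].) Triviality and depth of regular types are invariant under automorphisms and nonorthogonality. Let $A\subseteq B$ be models, where $B$ has weight one over $A$ and realizes a regular $p\in S(A)$. If a regular $q\in S(B)$ is orthogonal to $A$, then $p$ is trivial. If moreover $T$ is shallow, $q$ has smaller depth than $p$.

We also use two basic properties of weight one over a model $A$.

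**(W1)** If weight-one sets $B,B'$ fork with each other, then $D\downarrow_AB\iff D\downarrow_AB'$ for every $D$.

**(W2)** Suppose a weight-one set is nonorthogonal to a trivial regular type and forks with the union of an independent family of weight-one sets. Then it forks with exactly one member of the family.

**Lemma 5.** Let $M$ be prime over a normal tree $(A_\eta)_{\eta\in I}$. For club many countable $C\prec M$, the set $I_C=\{\eta:A_\eta\subseteq C\}$ is a countable subtree and the following hold, with $\rho$ ranging over the minimal nodes of $I\setminus I_C$.

(a) $M$ is constructible over $C\cup A_I$.

(b) $B_\rho\downarrow_{A_{\rho^-}}C$. The sets $B_\rho$ are independent and of weight one over $C$, and their union dominates $M$ over $C$.

Moreover, a regular type over a countable submodel with an uncountable Morley sequence in $M$ is nonorthogonal to some step of the tree.

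*Proof.* Intersect $M$ and $I$ with a countable elementary submodel of a large $H(\chi)$ containing the tree and a construction of $M$. The resulting $C$ is closed under the parameters used in the construction, which gives (a). Superstability and elementarity give $C\downarrow_{A_{I_C}}A_I$. Then (b) follows from the independence of the tree and (F1).

For the last claim, take $C$ containing the base of the type. Some member of the Morley sequence realizes the nonforking extension to $C$. By (b) it forks with $\bigcup B_\rho$ over $C$. So the type is nonorthogonal to some $\mathrm{tp}(B_\rho/C)$, and hence to the step at $\rho$. ∎

Call $N$ a *summand* of $K$ over $A$ if $K=N\oplus_AR$ for some $R$. Call a set $N$ with $A\subseteq N\subseteq K$ *closed* if no strictly larger subset of $K$ is dominated by $N$ over $A$. The next lemma is a form of the usual decomposition argument.

**Lemma 6.** Let $A\subseteq_{na}K$. The summands of $K$ over $A$ are exactly the closed sets. If $(N_i)$ is an independent family of summands and $C\subseteq K$ is independent from its union over $A$, then $K=R\oplus_A\bigoplus_AN_i$ for some $R\supseteq C$.

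*Proof.* Suppose $K=N\oplus_AR$ and $Nc$ is dominated by $N$ over $A$. Then $c\downarrow_NR$, so $c\in N$ by (F1). Thus summands are closed.

Now let $(N_i)$ be an independent family of closed sets. Choose a maximal $R\supseteq AC$ in $K$ that is independent from their union over $A$. Then $R$ is closed. Add it to the family. By maximality, no element of $K\setminus A$ is independent from the union of the enlarged family. By (F3b), every member is an na-submodel of $K$.

Let $K'\subseteq K$ be prime over the enlarged family, and suppose $K'\ne K$. By (F3a), (F1) and (F3c), there are a member $N$ and an element $c\in K$ with $c\downarrow_NK'$ and $\mathrm{tp}(c/N)$ regular. If this type is orthogonal to $A$, then $N$ dominates $Nc$ over $A$, contradicting closedness. Otherwise (F3c) gives an element of $K\setminus A$ independent from $K'$ over $A$, again a contradiction. So $K'=K$. Taking a one-member family shows that closed sets are summands. ∎

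## 5. Deep theories

*Proof of Proposition 3 for classifiable deep $T$.* Fix an infinite branch $(A_n)_{n<\omega}$ of a decomposition, and regular types $p_n\in S(A_n)$ realized in $A_{n+1}$.

For $\beta<\kappa$, let $U_\beta$ be the tree whose root carries $\aleph_1$ copies of $U_\gamma$ for each $\gamma<\beta$. Let $U$ be the tree whose root carries $\aleph_1$ copies of $U_\beta$ for each $\beta\in S$. Form $I$ by giving each node of $U$ another $\aleph_1$ children, all leaves.

Build a normal tree on $I$ by placing independent copies of $A_n$ at level $n$, coherently along branches. Let $M_S$ be prime over it. For $\eta\in U$, let $p_\eta\in S(A_\eta)$ be the corresponding copy of $p_n$.

By (O) the types $p_\eta$ are pairwise orthogonal. By Lemma 5 they represent exactly the nonorthogonality classes of regular types with uncountable Morley sequences in $M_S$. Identify this intrinsically defined set of classes with $U$.

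Take $C$ as in Lemma 5. By (O), $p_\eta\perp C$ iff $\eta\notin I_C$. Say that two such classes $q,q'$ are *separated over $C$* if there are countable $D,D'\supseteq C$ in $M_S$ with
$$D\downarrow_CD',\qquad q\not\perp D,\qquad q'\not\perp D'.$$
If $\eta,\nu$ lie above different minimal nodes of $U\setminus I_C$, then $CA_\eta$ and $CA_\nu$ separate $p_\eta$ and $p_\nu$. Suppose they lie above the same minimal node $\rho$. By (O), any witnesses $D,D'$ would both fork with $B_\rho$ over $C$. This is impossible because $B_\rho$ has weight one.

So the set $\mathcal W(C)$ of classes of the relation "not separated over $C$" consists exactly of the cones $U_{\ge\rho}$, for $\rho$ minimal in $U\setminus I_C$.

Let $\mathcal C$ be any club of such $C$, and order $\mathcal W=\bigcup_{C\in\mathcal C}\mathcal W(C)$ by proper inclusion. A cone in $\mathcal W$ isomorphic to $U_\beta$ has rank $\beta$ in this order, by induction on $\beta$. Indeed, its proper subcones are copies of $U_\gamma$ with $\gamma<\beta$. Each such $\gamma$ is represented in $\mathcal W(C')$ whenever $I_{C'}$ contains the root of the cone, because $I_{C'}$ is countable.

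Hence, for every $C\in\mathcal C$, the set of ranks of members of $\mathcal W(C)$ contains $S$ and differs from $S$ by a bounded set.

This holds for all sufficiently small clubs $\mathcal C$. Quantification over such clubs can be replaced by quantification over functions from finite subsets to countable subsets of $M_S$, whose closure points form the club. These functions belong to $\mathcal H$. So does $\mathcal W$, once representatives of the classes of types are chosen. Thus $[S]$ is definable from $[M_S]$. ∎

This completes the proof of Theorem A(1).

## 6. Shallow theories

In this section $T$ is classifiable and shallow.

### A dichotomy

A *blueprint* consists of:

- a rooted tree $Q$ of height at most $\omega$ and size $<\kappa$;
- countable models $A_q$ $(q\in Q)$, increasing along branches;
- a cardinal $1\le m_q\le\kappa$ for each non-root $q$.

Its *unfolding* is the independent tree obtained from the root model as follows. Over each copy of $A_q$, put $m_{q'}$ independent copies of $A_{q'}$ for each child $q'$ of $q$. We require the unfolding to be normal. A model *has* this blueprint if it is prime over the unfolding. By stationarity and (F1), the blueprint determines the model up to isomorphism over the root.

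**Lemma 7.** If $M$ has a blueprint, then $[M]$ is definable, and so is the isomorphism class of $M$ with the root model named. Also $\mathrm{Aut}(M/A)$ has fewer than $\kappa$ orbits on finite tuples, for every countable $A$.

*Proof.* A blueprint has a code in $H(\kappa)$: use regularity of $\kappa$, and write $0$ for the multiplicity $\kappa$. Being prime over its unfolding is expressible over $\mathcal H$. This gives the definability claims.

Take $C\supseteq A$ as in Lemma 5. An automorphism of the unfolded index tree that preserves the labels from $Q$ and fixes $I_C$ induces an elementary permutation of $C\cup A_I$ over $C$. This extends to $M$, by uniqueness of constructible models. For the same reason, tuples with the same type over $C\cup A_I$ are conjugate. Each such type realized in $M$ is isolated by a formula over $C$ and finitely many nodes. Up to the above automorphisms there are at most $|Q|+\aleph_0$ such formulas. ∎

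**Proposition 8.** Suppose that $\kappa>\mathfrak c$ or that $T$ is $\omega$-stable. Let $M\models T$ have size $\kappa$ and no blueprint. Then there are a countable $A\subseteq_{na}M$, a trivial regular $p\in S(A)$, and a summand $K=\bigoplus_A\{N_i:i<\kappa\}$ of $M$ over $A$ such that:

(i) each $N_i$ has a blueprint with root $A$, has weight one over $A$, and realizes $p$;

(ii) $\sigma N_i\downarrow_AN_j$ for all $i\ne j$ and all $\sigma\in\mathrm{Aut}(M/A)$.

In particular, $\mathrm{Aut}(M/A)$ has $\kappa$ orbits on realizations of $p$.

*Proof.* A *chain* is a finite linearly ordered decomposition $\bar A=(A_0,\dots,A_n)$ in $M$. A *successor* of $\bar A$ is a model $B$ such that $(\bar A,B)$ is a chain. Call $\bar A$ *good* if some maximal independent family of its successors meets fewer than $\kappa$ orbits of $\mathrm{Aut}(M/A_n)$.

Suppose $\bar A$ and all its extensions are good. Choose such a family for $\bar A$, choose one member from each orbit that it meets, and record how many members lie in that orbit. Repeat this above each chosen member. By regularity, the resulting tree of representatives has size $<\kappa$. Transporting the chosen families by automorphisms, level by level, gives a maximal cone above $\bar A$ which is the unfolding of a blueprint.

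If every chain were good, (F2) would give $M$ a blueprint. So some chain is not good. As there are no infinite chains, we may choose such a chain $\bar A$ all of whose proper extensions are good. Put $A=A_n$, and let $\mathcal B$ be a maximal independent family of successors. Call a successor *trivial* if it realizes a trivial regular type over $A$.

*The nontrivial members of $\mathcal B$ meet fewer than $\kappa$ orbits.* By (F3a) and (F4), they are leaves in any maximal decomposition containing $\bar A$ and $\mathcal B$. So any two of them that are isomorphic over $A$ are exchanged by an automorphism of $M$ over $A$. There are at most $\mathfrak c$ isomorphism types, which suffices if $\kappa>\mathfrak c$.

Suppose instead that $T$ is $\omega$-stable. Let $B$ be nontrivial, let $b\in B\setminus A$, and let $B'\subseteq B$ be prime over $Ab$. A regular type over $B'$ realized in $B$ cannot be orthogonal to $A$, by (F4). It cannot be nonorthogonal to $A$ either, by (F3c) and weight one. Thus $B=B'$, and there are only countably many isomorphism types.

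*The trivial members.* Put $B\sim B'$ if some $\mathrm{Aut}(M/A)$-conjugate of $B$ forks with $B'$ over $A$. By (W1) this is an equivalence relation. Suppose it had fewer than $\kappa$ classes on the trivial members of $\mathcal B$. Fix a representative of each class, and replace each trivial member by a conjugate of its representative that forks with it. By (W1), the new family is still independent and maximal. Then $\bar A$ would be good.

So there are pairwise inequivalent trivial $B_i\in\mathcal B$ $(i<\kappa)$. Since $|S(A)|<\kappa$, we may assume that they all realize the same regular $p$. Put above each $B_i$ a maximal cone given by a blueprint, and extend to a maximal decomposition in $M$. Forming $M$ in stages gives models $N_i$, prime over these cones, whose sum is a summand of $M$ over $A$. Each $N_i$ is dominated by $B_i$ over $A$, so (i) and (ii) hold. ∎

**Proof of Theorem A(2).** Let $T$ be $\kappa$-tame. If $\kappa\le\mathfrak c$ and $T$ is not $\omega$-stable, some model of size $\kappa$ realizes $\kappa$ types over a countable set, contradicting tameness. So Proposition 8 applies, and by tameness every model of size $\kappa$ has a blueprint. Now use Lemmas 7 and 1. ∎

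### Recovering the summands

Fix the data of Proposition 8. For $X\subseteq\kappa$ of size $\kappa$, let $K_X=\bigoplus_A\{N_i:i\in X\}$, chosen as a summand of $K$.

**Lemma 9.** To each weight-one extension $P$ of $A$ that is isomorphic over $A$ to a summand of $K$, one can assign an index $j(P)<\kappa$ so that:

- $j(N_i)=i$;
- if $P$ is isomorphic over $A$ to a summand of $K_X$, then $j(P)\in X$.

Consequently, the models $K_X$ are pairwise non-isomorphic over $A$.

*Proof.* A weight-one summand of $K_X$ forks with $\bigcup_{i\in X}N_i$, by domination. So it is nonorthogonal to $p$. By (W2) it forks with exactly one $N_i$ $(i<\kappa)$, and this $i$ lies in $X$.

It remains to show that $i$ depends only on the isomorphism type over $A$. Suppose $P_1\cong_AP_2$ are summands of $K$ that fork with $N_i$ and $N_j$ respectively, where $i\ne j$. By (W1) they are independent over $A$. Lemma 6 gives $K=P_1\oplus_AP_2\oplus_AR$. So an automorphism of $K$ over $A$ exchanges $P_1$ and $P_2$. Since $K$ is a summand of $M$, it extends to some $\sigma\in\mathrm{Aut}(M/A)$. Then $\sigma N_i$ forks with $P_2$, and hence with $N_j$, contradicting (ii). ∎

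**Proof of Theorem B.** Tameness implies $\mathrm{Char}(T,\kappa)$ by Theorem A(2). In turn, $\mathrm{Char}(T,\kappa)$ implies $I(T,\kappa)<2^\kappa$ by (1).

Now let $T$ be any theory with $I(T,\kappa)<2^\kappa$. Then $T$ is classifiable and shallow. A non-$\omega$-stable theory has at least $\min(2^\kappa,\beth_2)$ models of size $\kappa$ [Sh, VIII §1]. So $\kappa>\mathfrak c$ or $T$ is $\omega$-stable.

If $T$ were not $\kappa$-tame, Lemma 7, Proposition 8 and Lemma 9 would give $2^\kappa$ models of size $\kappa$ that are pairwise non-isomorphic over a countable $A$. A model of size $\kappa$ admits at most $\kappa^{\aleph_0}\le2^{<\kappa}<2^\kappa$ embeddings of $A$. Hence $I(T,\kappa)=2^\kappa$, a contradiction. ∎

### Eliminating the base

Now assume $\kappa>\mathfrak c$. A sentence characterizing $K_X$ does not name $A$, and there may be $2^\kappa$ embeddings of $A$ into $K_X$. We show that at most $\mathfrak c$ tests exclude all the embeddings that would spoil the decoding.

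We may assume that $A$ is hereditarily countable. Let $\mathcal N$ be the definable class of extensions of $A$ in $\mathcal H$ satisfying condition (i) of Proposition 8.

An elementary embedding $e:A\to K'$ is *admissible* if $eA\subseteq_{na}K'$. A family $(P_\zeta)$ from $\mathcal N$ *occurs* in $(K',e)$ if $e$ extends to an isomorphism from the sum over $A$ of independent copies of the $P_\zeta$ onto a summand of $K'$ over $eA$. Subfamilies of an occurring family also occur. Let $\mathcal Y_X$ be the class of those $P\in\mathcal N$ that occur in $(K_X,\mathrm{id})$.

**Lemma 10.** There is $\mathcal Z_X\subseteq\mathcal N\setminus\mathcal Y_X$ of size at most $\mathfrak c$ with the following property. If $e$ is admissible and an uncountable family from $\mathcal N\setminus\mathcal Y_X$ occurs in $(K_X,e)$, then some member of $\mathcal Z_X$ occurs in $(K_X,e)$.

*Proof.* For each such $e$, fix an occurring family $(P_\zeta)_{\zeta<\omega_1}$ from $\mathcal N\setminus\mathcal Y_X$, and a countable $C\prec K_X$ containing $A\cup eA$.

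*Claim.* If $h:C\to C'\prec K_X$ is an isomorphism over $A$, then some $P_\zeta$ occurs in $(K_X,he)$.

The claim proves the lemma. There are at most $\mathfrak c$ isomorphism types over $A$ of pairs $(C,e)$. Choose one pair of each type that arises, and let $\mathcal Z_X$ be the union of the corresponding families.

To prove the claim, let $P'_\zeta\subseteq K_X$ be the occurring copies. After discarding countably many, their union is independent from $C$ over $eA$. By Lemma 6 and (F1), for each remaining $\zeta$ we can write
$$K_X=W_\zeta\oplus_CR_\zeta,\qquad W_\zeta=P'_\zeta\oplus_{eA}C .$$
The $W_\zeta$ are independent and of weight one over $C$, and each realizes $e(p)|C$.

The model $K_X$ is prime over a normal tree with root $A$. The steps from the root are nonorthogonal to $p$. By (F4), every later step is nonorthogonal to a regular type of smaller depth. The type $e(p)$ has the same depth as $p$, and it has an uncountable Morley sequence in $K_X$. So Lemma 5 gives $e(p)\not\perp p$.

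By (F3c) there is $c\in W_\zeta\setminus A$ with $c\downarrow_AC$. It follows that $C$ is closed in $W_\zeta$ over $A$. Indeed, if $d\in W_\zeta$ and $C$ dominates $Cd$ over $A$, then $d\downarrow_Cc$, and weight one forces $d\in C$. Lemma 6 now gives a model $E_\zeta$ with
$$W_\zeta=E_\zeta\oplus_AC,\qquad\text{and hence}\qquad K_X=E_\zeta\oplus_AR_\zeta .$$

The $E_\zeta$ are independent over $C$, and each is independent from $C$ over $A$. So they are independent over $A$. Since $C'$ is countable, we can fix $\zeta$ with $E_\zeta\downarrow_AC'$. By Lemma 6 and (F1) again,
$$K_X=W'\oplus_{C'}R',\qquad W'=E_\zeta\oplus_AC' .$$
The elementary map $h\cup\mathrm{id}_{E_\zeta}$ extends to an isomorphism $\tilde h:W_\zeta\to W'$. Thus $W'=\tilde hP'_\zeta\oplus_{heA}C'$, and therefore $K_X=\tilde hP'_\zeta\oplus_{heA}R'$. This proves the claim. ∎

**Proof of Theorem A(3).** Degeneracy trivially implies $\mathrm{Char}(T,\kappa)$. Conversely, assume $\mathrm{Char}(T,\kappa)$. By part (1) we may assume that $T$ is classifiable and shallow. Since $T$ is not $\kappa$-tame, Lemma 7 gives a model of size $\kappa$ with no blueprint, so we have the data above. The cardinal $\kappa$ is characterizable by Lemma 1, so Theorem B forces $2^{<\kappa}=2^\kappa$. Fix $\mu<\kappa\le2^\mu$. It suffices to verify Lemma 2(a).

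For $X\subseteq\kappa$ of size $\kappa$, let $D_X$ be the class of $\kappa$-sequences from $\mathcal N$ that occur in some $(K',e)$ such that

- $K'\in[K_X]$ and $e$ is admissible;
- no member of $\mathcal Z_X$ occurs in $(K',e)$.

Put $D_\emptyset=\emptyset$. Each $D_X$ is definable. Indeed, $[K_X]$ is definable by assumption, each member of $\mathcal Z_X$ has a definable isomorphism class over $A$ by Lemma 7, and $|\mathcal Z_X|<\kappa$. By Lemma 10, all but countably many terms of any sequence in $D_X$ belong to $\mathcal Y_X$.

Let $Y\subseteq{}^\mu2$ have size $\kappa$. Choose $g:\kappa\to Y$ with every fibre of size $\kappa$. For $\xi<\mu$ and $t<2$ put $X(\xi,t)=\{i:g(i)(\xi)=t\}$. This set is empty or has size $\kappa$. We claim that
$$r\in Y\iff\bigcap_{\xi<\mu}D_{X(\xi,r(\xi))}\ne\emptyset .$$

If $r\in Y$, the sequence $(N_i:g(i)=r)$ lies in the intersection, with $e=\mathrm{id}$ for each $\xi$. Conversely, take a sequence in the intersection. Since $\mu<\kappa$, some term $P$ belongs to $\mathcal Y_{X(\xi,r(\xi))}$ for every $\xi<\mu$. By Lemma 9, $j(P)\in X(\xi,r(\xi))$ for every $\xi$. So $r=g(j(P))\in Y$.

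Hence $Y$ is definable. So $(*)$ holds and $\kappa$ is degenerate. ∎

## 7. Proof of Theorem C

Assume $\beth_{\omega_1}(|\alpha|+\omega)\le\kappa$. Then $\alpha<\kappa$, so the regular cardinal $\kappa$ is a successor and is characterizable.

Let $T$ be classifiable and shallow. We use the counting argument of [HKV]. In a maximal decomposition of a model of size $\kappa$, identify the models at level $n$, coherently along branches, with structures on $\omega\cdot(n+1)$. This labels the tree with at most $\mathfrak c$ labels. By induction on $\gamma<\omega_1$, there are at most $\beth_{\gamma+1}(|\alpha|+\omega)<\kappa$ isomorphism types of labelled trees of size $\le\kappa$ and rank $\le\gamma$. By (F2), merging isomorphic sibling cones therefore produces a blueprint. So $T$ is $\kappa$-tame by Lemma 7. The first assertion of Theorem C now follows from Theorem A(1) and A(2).

For the consistency statements, force over $L$, with $\mu=\aleph_{\omega_1+1}$ and $\kappa=\mu^+$. Both forcings below are ${<}\mu$-closed and $\kappa$-c.c., and both give $2^\mu=2^\kappa=\kappa^+$. They preserve cardinals and the GCH below $\aleph_{\omega_1}$. So in both extensions $\beth_{\omega_1}(|\alpha|+\omega)=\aleph_{\omega_1}<\kappa$.

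*A non-degenerate model.* Add $\kappa^+$ Cohen subsets of $\mu$. Each $L_{\kappa\omega}$-formula lies in the extension generated by at most $\mu$ of them. By homogeneity, so does any subset of $\kappa$ that it defines over $\mathcal H$. A set $X\subseteq\kappa$ coding the first $\kappa$ Cohen sets lies in no such extension. So $(\kappa,<,X)$ is not characterizable.

*A degenerate model.* We use almost disjoint coding [JS]. Let $(z_i)_{i<\kappa}$ be the $<_L$-least sequence of unbounded subsets of $\mu$ with pairwise bounded intersections.

For $X\subseteq\kappa$, the coding forcing has conditions $(s,F)$ with $s\in{}^{<\mu}2$ and $F\in[X]^{<\mu}$. An extension lengthens $s$, enlarges $F$, and adds no new $1$ on $\bigcup_{i\in F}z_i$. The generic set $y\subseteq\mu$ satisfies
$$i\in X\iff y\cap z_i\text{ is bounded in }\mu .$$

Iterate these forcings for $\kappa^+$ steps with supports of size $<\mu$. The iteration is ${<}\mu$-closed, and the conditions whose first coordinates $s$ are all ground-model objects are dense. Two such conditions are compatible if these coordinates agree on their common support. Since $\mu^{<\mu}=\mu$, the $\Delta$-system lemma gives the $\kappa$-c.c. The usual bookkeeping ensures that every subset of $\kappa$ in the final model is coded.

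In that model $(z_i)$ is definable over $\mathcal H$, because $L_{\kappa^+}$ is. Every code $y$ belongs to $H(\kappa)$. So $(*)$ holds, and $\kappa$ is degenerate. ∎
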